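\documentclass[10pt,journal,compsoc,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{msccodes}{\begin{quote}{\bf MSC classification codes:}}{\end{quote}}

\def\fq{\mathbb{F}_{q}}
\def\fqs{\mathbb{F}_{q^2}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cB{\mathcal{B}}
\def\cX{\mathcal{X}}
\def\fp{\mathfrak{p}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{Nm}

\title{Hermitian Self-Dual Flags of Two-Point Codes and a\\ Tsfasman--Vl\u{a}du\c{t}--Zink Bound for Quantum Codes}
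\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We call a flag of codes $C_e\subsetneq C_{e+1}\subsetneq\cdots\subsetneq C_{n-e}\subseteq\fqs^n$ {\it Hermitian self-dual} if $C_{n-a}$ is the Hermitian dual of $C_a$ for every $a$. Given a function field of genus $g$ over $\fq$, we construct such flags from two-point codes $C_\cL(D,aP+Q)$ on its quadratic constant field extension, where $Q$ is a place of higher degree. For $q\geq 227$, and with no arithmetic condition on the function field or on $D$, the place $Q$ can be chosen so that every code in the flag has Singleton defect less than $g\log_q(\sqrt q+1)+1/4$. This is about half of the defect $g$ allowed by the Goppa bound. An asymptotic version of the argument shows that, for every prime power $q$, there are arbitrarily long $q$-ary quantum stabilizer codes of relative distance $\delta$ and rate
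$$R\geq 1-2\delta-\frac{1}{A(q)}-O\Big(\frac1{q\log q}\Big),$$
where $A(q)$ is Ihara's constant. The bound of Feng, Ling and Xing has $2/A(q)$ in place of $1/A(q)$. As a consequence, stabilizer codes exceed the quantum Gilbert--Varshamov bound for every non-prime $q\geq 49$ other than $125$.
\end{abstract}

\begin{msccodes}
14G50, 11T71, 94B27, 94B65, 81P73
\end{msccodes}

\section{Introduction}

The {\it Hermitian dual} $C^{\perp_H}$ of a linear code $C\subseteq\fqs^n$ is its orthogonal space for the form $\sum_i x_iy_i^q$. Every code with $C\subseteq C^{\perp_H}$ defines a $q$-ary quantum stabilizer code, whose minimum distance is at least that of $C^{\perp_H}$ \cite{AK,KKKS}. A flag of codes that is reversed by Hermitian duality therefore provides quantum codes of many rates at once.

Flags that are reversed by Euclidean duality, up to a fixed scaling of the coordinates, are called {\it isometry-dual}. They were introduced by Geil, Munuera, Ruano and Torres \cite{GMRT}, and the one-point case was analyzed there and in \cite{BDH}. Bras-Amor\'os, Castellanos and Quoos \cite{BCQ} considered the two-point codes $C_\cL(D,aP+bQ)$ of length $n\ge 2g+2b+2$, with $P,Q$ rational places of a function field of genus $g$ and $b$ fixed. They proved that these codes form an isometry-dual flag exactly when
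\begin{equation}\label{eq:BCQ}
(n+2g-2-2b)P+2bQ-D\quad\text{is canonical.}
\end{equation}
This is a strong requirement. On the Kummer extensions of degree $m$ studied in \cite{BCQ} it holds only if $m$ divides $2b+1$.

A main reason to look for duality among algebraic geometry codes (AG codes) is their small {\it Singleton defect} $n+1-k-d$, which is at most $g$ by the Goppa bound. Let $A(q)$ be Ihara's constant, the upper limit of the number of rational places divided by the genus, for function fields over $\fq$ of growing genus. The Tsfasman--Vl\u{a}du\c{t}--Zink bound \cite{TVZ} states that long $q$-ary codes of relative distance $\delta$ reach the rate $1-\delta-1/A(q)$. By \cite{Ihara,TVZ,BBGS}, it exceeds the Gilbert--Varshamov bound on an interval for every non-prime $q\geq49$ other than $125$. Euclidean self-dual codes also exceed the Gilbert--Varshamov bound for these fields when $q\geq 64$ \cite{St06,BS}.

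For quantum codes the known results are weaker. Write $\alpha_q(\delta)$ for the largest asymptotic rate of $q$-ary stabilizer codes of relative distance at least $\delta$. The quantum Singleton bound is $\alpha_q(\delta)\leq1-2\delta$. The quantum Gilbert--Varshamov bound \cite{AK,FM} is
\begin{equation}\label{eq:GV}
\alpha_q(\delta)\geq R_{GV}(\delta):=1-\delta\log_q(q^2-1)-\frac{H(\delta)}{\ln q},
\end{equation}
where $H(\delta)=-\delta\ln\delta-(1-\delta)\ln(1-\delta)$. Here and below, a lower bound on $\alpha_q(\delta)$ is asserted for those $\delta\in(0,1/2)$ at which it is positive. After the binary constructions in \cite{ALT,CLX,Mat}, Feng, Ling and Xing \cite{FLX} proved that
\begin{equation}\label{eq:FLX}
\alpha_q(\delta)\geq 1-2\delta-\frac{2}{A(q)}.
\end{equation}
The gap to the Singleton bound is thus twice the classical one, and \eqref{eq:FLX} stays below \eqref{eq:GV} for all $q\leq 289$. Nonlinear codes \cite{FLX} and Steane enlargement \cite{LLX} add lower order terms to \eqref{eq:FLX}, but to our knowledge the coefficient $2$ has not been reduced. The recent improvements of the Gilbert--Varshamov bound by Yuan and Zhu \cite{YZ} gain a factor polynomial in the length, so they do not change \eqref{eq:GV}.

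In this article we remove the factor $2$. We take $D$ and $P$ in a function field $\cF/\fq$, but we take the second place $Q$ in the constant field extension $\cF\fqs$, and we allow it to have higher degree. This has two effects. First, the Hermitian analogue of \eqref{eq:BCQ} always has solutions. Second, the zeros of a codeword form a divisor of $\cF$, and $Q$ can be kept far from all divisor classes of $\cF$ at the same time. In Theorem~\ref{t:half} we obtain, on any function field with $q\geq 227$, Hermitian self-dual flags of Singleton defect less than
$$g\log_q(\sqrt q+1)+\tfrac14 .$$
In Theorem~\ref{t:quantum} we prove that $\alpha_q(\delta)\geq1-2\delta-\Delta(q)$ for every prime power $q$, where
\begin{equation}\label{eq:Delta}
\Delta(q)=\frac1{A(q)}+\log_q\Big(1+\frac1q\Big)+\frac{1}{2q\ln q}\Big(\frac1{A(q)}-\frac1{\sqrt q-1}\Big).
\end{equation}
For a square $q$ this reads
$$\alpha_q(\delta)\geq 1-2\delta-\frac1{\sqrt q-1}-\log_q\Big(1+\frac1q\Big).$$
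By Corollary~\ref{c:GV}, the new bound exceeds \eqref{eq:GV} for every non-prime $q\geq49$ other than $125$, which is the list given above for classical codes. The results are existence statements: the place $Q$ is found by counting.

The closest earlier construction is that of Jin and Xing \cite{JX}. They obtain Hermitian self-orthogonal codes on $\cF\fqs$ from divisors of $\cF$, and they recover \eqref{eq:FLX} on part of its range. We use their way of choosing the column multipliers. Improving the Goppa bound by counting divisor classes is an idea of Vl\u{a}du\c{t} \cite{Vl} and Xing \cite{Xing}; see also \cite{XC}. Their counts run over the possible zero sets of a codeword, while ours takes place modulo the class group of $\cF$, where all zero sets vanish. In genus one this reduces to the known device of placing the evaluation points in a coset of a subgroup, as in \cite{Chen}. The value $g/2$ is suggested by Nagata's theorem on sections of ruled surfaces \cite{Nagata}, since a divisor of $\cF\fqs$ defines a vector bundle of rank two over $\cF$. Finally, the duality condition brings the $2$-torsion of the class group into the count, as in the Riemann--Roch systems of Cascudo, Cramer and Xing \cite{CCX}. We eliminate this loss by means of the Riemann hypothesis for quadratic $L$-functions.

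Section~2 collects the facts that we use about function fields and quantum codes. Section~3 attaches to a divisor an invariant that replaces the genus in the Goppa bound. Section~4 constructs the self-dual flags. Section~5 shows that the invariant can be made close to $g/2$, with the Hermitian function field as a first example. Section~6 contains the asymptotic results.

\section{Preliminaries}

Throughout, $\cF/\fq$ is a function field of genus $g\geq1$ with full constant field $\fq$. We fix pairwise distinct rational places $P,P_1,\dots,P_n$ of $\cF$ and put $D=P_1+\dots+P_n$. The divisor class group is $\Cl(\cF)=\Cl^0(\cF)\oplus\mathbb ZP$, and $\sim$ denotes equivalence of divisors.

Let $\cF'=\cF\fqs$ and let $\sigma$ generate the Galois group of $\cF'/\cF$. The following facts can be found in \cite[Sections 3.6 and 5.1]{Stichtenoth}. The extension is unramified and $\cF'/\fqs$ has genus $g$. A place of $\cF$ of odd degree has a single extension to $\cF'$. A place of degree $2m$ has two extensions, of degree $m$, which are exchanged by $\sigma$. We may therefore identify the divisors of $\cF$ with the $\sigma$-invariant divisors of $\cF'$. This identification preserves degrees and canonical divisors, and a basis of a Riemann--Roch space in $\cF$ remains a basis in $\cF'$.

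For a divisor $G$ of $\cF'$, we write $\cL(G)$ for its Riemann--Roch space in $\cF'$ and $\ell(G)$ for the dimension of this space over $\fqs$. Note that $\ell(\sigma G)=\ell(G)$. If $\supp G\cap\supp D=\emptyset$, we set
$$C_\cL(D,G)=\{(f(P_1),\dots,f(P_n)):f\in\cL(G)\}\subseteq\fqs^n .$$
Since $\sigma$ fixes $P_i$, we have $(\sigma f)(P_i)=f(P_i)^q$ whenever $f$ is regular at $P_i$. The {\it norm} $\Nm(G)=G+\sigma G$ is a divisor of $\cF$ of degree $2\deg G$. It induces a homomorphism $\Cl(\cF')\to\Cl(\cF)$.

The zeta function of $\cF$ is
$$Z(u)=\frac{L(u)}{(1-u)(1-qu)},\qquad L(u)=\prod_{j=1}^{2g}(1-w_ju),\quad |w_j|=\sqrt q .$$
The groups $\Cl^0(\cF)$ and $\Cl^0(\cF')$ have orders $L(1)$ and $L(1)L(-1)$, respectively \cite[Chapter 5]{Stichtenoth}. We put $h^-=L(-1)$. By the functional equation and the size of the $w_j$,
\begin{equation}\label{eq:hminus}
h^-=q^gL(-1/q)\qquad\text{and}\qquad h^-\geq(\sqrt q-1)^{2g}.
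\end{equation}
The next lemma is a standard instance of Lang's argument \cite{Lang}.

\begin{lemma}\label{l:lang}
The map $\Nm:\Cl^0(\cF')\to\Cl^0(\cF)$ is surjective, and its kernel has order $h^-$.
\end{lemma}
\begin{proof}
Let $J$ be the Jacobian and $\varphi$ its $q$-Frobenius endomorphism. The map in question is $1+\varphi:J(\fqs)\to J(\fq)$. The endomorphism $1+\varphi$ induces the identity on the tangent space, so it is an isogeny. Hence any $y\in J(\fq)$ equals $(1+\varphi)x$ for some $x\in J(\overline{\mathbb F}_q)$. Then $(\varphi^2-1)x=(\varphi-1)y=0$, so $x\in J(\fqs)$. The order of the kernel is the quotient of the two class numbers.
\end{proof}

Let $\cX$ be the group of homomorphisms $\chi:\Cl(\cF)\to\{\pm1\}$ with $\chi(P)=1$. Its order is that of the $2$-torsion subgroup of $\Cl^0(\cF)$, so $|\cX|\leq4^g$. By orthogonality of characters, every class $c\in\Cl(\cF)$ of even degree satisfies
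\begin{equation}\label{eq:halves}
\#\{y\in\Cl(\cF):2y=c\}=\sum_{\chi\in\cX}\chi(c).
\end{equation}
For $\chi\in\cX$ put $Z(\chi,u)=\prod_\fp(1-\chi(\fp)u^{\deg\fp})^{-1}$, where $\fp$ runs over the places of $\cF$. Thus $Z(1,u)=Z(u)$. Any other $\chi\in\cX$ is nontrivial on $\Cl^0(\cF)$, and Weil's theorem applies to it.

\begin{theorem}[{\cite[Chapter 9]{Rosen}}]\label{t:weil}
For $\chi\in\cX\setminus\{1\}$, the series $Z(\chi,u)$ is a polynomial of degree $2g-2$, and all its inverse roots have absolute value $\sqrt q$.
\end{theorem}

For sequences of function fields we use the following form of the Drinfeld--Vl\u{a}du\c{t} bound.

\begin{theorem}[\cite{Tsf}]\label{t:DV}
Consider a sequence of function fields over $\fq$ with $g\to\infty$. Suppose that, for each $m\geq1$, the number of places of degree $m$ divided by $g$ tends to a limit $\beta_m$. Then
$$\sum_{m\geq1}\frac{m\beta_m}{q^{m/2}-1}\leq1 .$$
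\end{theorem}

We have $0<A(q)\leq\sqrt q-1$ for all $q$ \cite[Chapter 7]{Stichtenoth}, and $A(q)=\sqrt q-1$ if $q$ is a square \cite{Ihara,TVZ}. If $q=p^{2m+1}$ with $p$ prime and $m\geq1$, then by \cite{BBGS}
\begin{equation}\label{eq:BBGS}
\frac1{A(q)}\leq\frac12\Big(\frac1{p^m-1}+\frac1{p^{m+1}-1}\Big).
\end{equation}
Quantum codes enter through the Hermitian construction.

\begin{proposition}[\cite{AK,KKKS}]\label{p:herm}
Let $C\subseteq\fqs^n$ be a linear code of dimension $a$ with $C\subseteq C^{\perp_H}$. If $C^{\perp_H}$ has minimum distance at least $d$, then there is a stabilizer code with parameters $[[n,n-2a,\geq d]]_q$.
\end{proposition}

\section{Minimum distance of codes over the constant field extension}

The Goppa bound rests on the fact that a divisor of negative degree has no sections. Since our evaluation places belong to $\cF$, we only need to know what happens when a divisor of $\cF$ is subtracted.

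\begin{definition}
Let $B$ be a divisor of $\cF'$ of degree $g-1$. Its \emph{defect} $e(B)$ is the least integer $e\geq0$ such that $\ell(B-E)=0$ for every divisor $E$ of $\cF$ with $\deg E\geq e$.
\end{definition}

The defect depends only on the class of $B$, and $e(B)\leq g$. If $B$ is itself a divisor of $\cF$, then the choice $E=B$ shows that $e(B)=g$.

\begin{lemma}\label{l:distance}
Suppose that $\supp B\cap\supp D=\emptyset$, that $e(B)\leq e$ and that $0\leq a\leq n-e$. Then every nonzero $f\in\cL(aP+B)$ is nonzero at $n-a+1-e$ or more of the places $P_i$. In particular, the evaluation map is injective on $\cL(aP+B)$.
\end{lemma}
\begin{proof}
Otherwise $f$ vanishes at $a+e$ of the places $P_i$. Let $D'$ be their sum. Then $f\in\cL(B-(D'-aP))$. This space is zero, because $D'-aP$ is a divisor of $\cF$ of degree $e$.
\end{proof}

\begin{example}
Let $g=1$ and $B=Q-P$, where $Q$ is a place of $\cF'$ of degree one with $\sigma Q\neq Q$. If $\ell(B-E)>0$ for a divisor $E$ of $\cF$ with $\deg E\geq0$, then $Q\sim P+E$. This gives $Q\sim\sigma Q$, which is impossible in genus one. So $e(B)=0$.
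\end{example}

We say that an effective divisor $T$ of $\cF'$ is {\it primitive} if $T$ and $\sigma T$ have disjoint supports. The zero divisor is primitive. The next lemma describes the divisors of large defect.

\begin{lemma}\label{l:primitive}
Let $0\leq t\leq g-1$ be an integer. If $e(B)>g-1-t$, then $B\sim T+E$ for a primitive divisor $T$ with $\deg T\leq t$ and a divisor $E$ of $\cF$.
\end{lemma}
\begin{proof}
There is a divisor $E_0$ of $\cF$ with $\deg E_0\geq g-1-t$ and $\ell(B-E_0)>0$. So $B\sim T_0+E_0$ with $T_0$ effective of degree at most $t$. The coefficientwise minimum $E_1$ of $T_0$ and $\sigma T_0$ is effective and $\sigma$-invariant. Take $T=T_0-E_1$ and $E=E_0+E_1$.
\end{proof}

\section{The Hermitian self-dual property for two-point codes}

\begin{definition}
Let $0\leq e\leq n/2$ be an integer. A \emph{Hermitian self-dual flag of length $n$ and defect at most $e$} is a flag of linear codes $C_e\subsetneq C_{e+1}\subsetneq\dots\subsetneq C_{n-e}\subseteq\fqs^n$ such that, for $e\leq a\leq n-e$,
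\begin{enumerate}[(1)]
\item $\dim C_a=a$,
\item $C_a^{\perp_H}=C_{n-a}$, and
\item every nonzero word of $C_a$ has weight at least $n-a+1-e$.
\end{enumerate}
\end{definition}

By Proposition~\ref{p:herm}, such a flag gives stabilizer codes with parameters
\begin{equation}\label{eq:params}
[[n,\;n-2a,\;\geq a+1-e]]_q\qquad\text{for all } e\leq a\leq n/2 .
\end{equation}

Let $\cB$ be the set of classes of divisors $B$ of $\cF'$ for which
\begin{equation}\label{eq:admissible}
\Nm(B)+nP-D\quad\text{is a canonical divisor of }\cF .
\end{equation}
Such a divisor has degree $g-1$. We call it {\it admissible} if, in addition, $\supp B\cap\supp D=\emptyset$.

\begin{theorem}\label{t:flag}
Let $B$ be admissible and let $e$ be an integer with $e(B)\leq e\leq n/2$. There is a vector ${\bf v}\in(\fqs^*)^n$ such that the codes
$$C_a={\bf v}\cdot C_\cL(D,aP+B),\qquad e\leq a\leq n-e,$$
form a Hermitian self-dual flag of defect at most $e$.
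\end{theorem}
\begin{proof}
Put $W=\Nm(B)+nP-D$ and let $\omega$ be a differential of $\cF$ with divisor $W$. It has a simple pole at each $P_i$, with residue $x_i\in\fq^*$. The norm from $\fqs$ to $\fq$ is surjective, so we can choose $v_i\in\fqs^*$ with $v_i^{q+1}=x_i$.

Let $e\leq a\leq n-e$. The divisor $E=D-(n-a)P$ of $\cF$ has degree $a\geq e$, and $W-(aP+B)=\sigma(B-E)$. By the Riemann--Roch theorem,
$$\ell(aP+B)=a+\ell(B-E)=a .$$
Lemma~\ref{l:distance} now gives (1) and (3). The codes are clearly nested.

To prove (2), note that $\sum_i x_if(P_i)=0$ for every $f\in\cL(W+D)$. For $f\in\cF$ this is the residue theorem applied to $f\omega$, and such functions span $\cL(W+D)$ over $\fqs$. If $f_1\in\cL(aP+B)$ and $f_2\in\cL((n-a)P+B)$, then $f_1\cdot\sigma f_2$ lies in $\cL(nP+\Nm(B))=\cL(W+D)$. Hence
$$\sum_{i=1}^n v_if_1(P_i)\,\big(v_if_2(P_i)\big)^q=\sum_{i=1}^nx_i\,(f_1\cdot\sigma f_2)(P_i)=0 .$$
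So $C_{n-a}\subseteq C_a^{\perp_H}$, and both spaces have dimension $n-a$.
\end{proof}

The next lemma shows that admissible divisors always exist, and that we may always work with two-point codes.

\begin{lemma}\label{l:admissible}
The set $\cB$ has exactly $h^-$ elements. Each of them contains an admissible divisor of the form $Q-mP$, with $Q$ a place of $\cF'$.
\end{lemma}
\begin{proof}
Let $W$ be a canonical divisor of $\cF$ and write $B=(g-1)P+B_0$. Condition \eqref{eq:admissible} becomes $\Nm(B_0)\sim W+D-(n+2g-2)P$. The right-hand side has degree zero, so Lemma~\ref{l:lang} gives exactly $h^-$ classes $B_0$.

By the Chebotarev density theorem \cite[Chapter 9]{Rosen}, applied to the maximal unramified abelian extension of $\cF'$ in which $P$ splits completely, every divisor class of $\cF'$ of sufficiently large degree contains a place. So $B+mP\sim Q$ for some large $m$ and some place $Q$. As $\deg Q>1$, we have $Q\notin\supp D$.
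\end{proof}

\begin{remark}
For $B=bQ+(g-1-b)P$ with $Q$ a rational place of $\cF$, condition \eqref{eq:admissible} is exactly condition \eqref{eq:BCQ} of \cite{BCQ}. Such a divisor has defect $g$, and Theorem~\ref{t:flag} then gives only the Goppa bound. All the gain below comes from classes that are not $\sigma$-invariant.
\end{remark}

\section{Self-dual flags whose defect is about half the genus}

In this section we count the classes in $\cB$ of large defect. For $\chi\in\cX$ and $t\geq0$ define
$$S_t(\chi)=\sum_{\deg T\leq t}\chi(\Nm T),\qquad \Phi_\chi(z)=\sum_T\chi(\Nm T)z^{\deg T},\qquad \Psi_\chi(z)=\frac{\Phi_\chi(z)}{1-z},$$
where $T$ runs over the primitive divisors. Thus $\Psi_\chi(z)=\sum_{t\geq0}S_t(\chi)z^t$.

\begin{lemma}\label{l:euler}
For every $\chi\in\cX$,
\begin{equation}\label{eq:euler}
\Phi_\chi(z)=\prod_{m\geq1}\ \prod_{\deg\fp=2m}\frac{1+\chi(\fp)z^m}{1-\chi(\fp)z^m},
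\end{equation}
where $\fp$ runs over places of $\cF$. Moreover,
\begin{equation}\label{eq:rational}
\Psi_1(z)=\frac{(1-qz)M_1(z)}{(1-z)(1-q^2z)L(z)},\qquad
\Psi_\chi(z)=\frac{(1-qz)M_\chi(z)}{L(z)}\quad(\chi\neq1).
\end{equation}
Here $M_1(u^2)=L(u)L(-u)$, and $M_\chi$ is a polynomial of degree $2g-2$ for $\chi\neq1$. All these polynomials have constant term $1$, and their inverse roots have absolute value $q$.
\end{lemma}
\begin{proof}
A primitive divisor contains no place lying over a place of odd degree. Over a place $\fp$ of degree $2m$ it contains at most one of the two extensions, each of which has degree $m$ and norm $\fp$. So the local factor at $\fp$ is $1+2\sum_{j\geq1}\chi(\fp)^jz^{jm}$. This proves \eqref{eq:euler}.

Now put $z=u^2$ and consider the Euler product of $Z(\chi,u)Z(\chi,-u)/Z(z)$. Its factor at a place of odd degree is $1$. Its factor at a place $\fp$ of degree $2m$ is $(1-z^{2m})/(1-\chi(\fp)z^m)^2$, which is the factor in \eqref{eq:euler}. Hence
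$$\Phi_\chi(z)=Z(\chi,u)Z(\chi,-u)\,\frac{(1-z)(1-qz)}{L(z)} .$$
For $\chi=1$ this is the first formula in \eqref{eq:rational}. For $\chi\neq1$, put $M_\chi(u^2)=Z(\chi,u)Z(\chi,-u)$ and apply Theorem~\ref{t:weil}.
\end{proof}

\begin{proposition}\label{p:count}
Let $0\leq t\leq g-1$, and let $\cB_t$ be the set of classes in $\cB$ of defect larger than $g-1-t$.
\begin{enumerate}[(1)]
\item We have $|\cB_t|\leq\sum_{\chi\in\cX}|S_t(\chi)|$.
\item If $q^{-2}<\rho<q^{-1}$, then
\begin{equation}\label{eq:count}
\frac{|\cB_t|}{|\cB|}\ \leq\ q^{2t-g}\,\frac{L(q^{-1})}{L(q^{-2})}\ +\ \frac{4^g}{h^-\rho^{t}}\ \max_{\chi\in\cX,\ |z|=\rho}|\Psi_\chi(z)| .
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $W$ be a canonical divisor of $\cF$. By Lemma~\ref{l:primitive}, a class in $\cB_t$ contains a divisor $T+E$, with $T$ primitive of degree at most $t$ and $E$ a divisor of $\cF$. The class is determined by $T$ and by the class of $E$ in $\Cl(\cF)$. Condition \eqref{eq:admissible} says that
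$$2E\sim W+D-nP-\Nm(T)\quad\text{in }\cF ,$$
and the right-hand side has even degree. We count the classes $E$ with \eqref{eq:halves} and sum over $T$. This gives
$$|\cB_t|\leq\sum_{\chi\in\cX}\chi(W+D)\,S_t(\chi),$$
and (1) follows.

(2) The zeros of $L$ have absolute value $q^{-1/2}$. By \eqref{eq:rational}, $\Psi_\chi$ has no pole in $|z|\leq\rho$ if $\chi\neq1$, while $\Psi_1$ has only a simple pole there, at $q^{-2}$. So
$$S_t(\chi)=\frac1{2\pi i}\oint_{|z|=\rho}\frac{\Psi_\chi(z)}{z^{t+1}}\,dz\qquad(\chi\neq1),$$
and $S_t(1)$ is the corresponding integral plus the positive number
$$q^{2t}\,\frac{(1-q^{-1})L(q^{-1})L(-q^{-1})}{(1-q^{-2})L(q^{-2})}\ \leq\ h^-q^{2t-g}\,\frac{L(q^{-1})}{L(q^{-2})} .$$
The last step uses \eqref{eq:hminus}. Each integral term is at most $\rho^{-t}\max_{|z|=\rho}|\Psi_\chi(z)|$ in absolute value, and there are at most $4^g$ of them. Now apply (1) and divide by $|\cB|=h^-$.
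\end{proof}

The size of $\cX$ appears only in the second term of \eqref{eq:count}. Before estimating that term in general, we treat a case in which $\cX$ is trivial.

\begin{example}\label{e:hermitian}
Let $q=r^2$ with $r$ even, and let $\cF$ be the Hermitian function field $y^{r+1}=x^r+x$ over $\fq$. It has genus $g=r(r-1)/2$ and $r^3+1$ rational places, and $L(u)=(1+ru)^{2g}$. The class number $(r+1)^{2g}$ is odd, so $\cX=\{1\}$. Also $h^-=(r-1)^{2g}$. For $0<z<q^{-2}$,
$$z^tS_t(1)\leq\Phi_1(z)=\frac{(1-qz)^{2g+1}}{(1+rz)^{2g}(1-q^2z)}\leq\frac1{1-q^2z}.$$
For $t\geq1$, the choice $z=q^{-2}t/(t+1)$ gives $S_t(1)\leq3(t+1)q^{2t}$. So some class in $\cB$ has defect at most $g-1-t$ as soon as $3(t+1)q^{2t}<(r-1)^{2g}$.

Take $q=64$, $g=28$ and $n=512$. Since $39\cdot64^{24}<7^{56}$, we may take $t=12$, and we get a flag of defect at most $15$. It yields stabilizer codes
$$[[512,\;512-2a,\;\geq a-14]]_{64},\qquad 15\leq a\leq256 ,$$
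for which the Goppa bound guarantees only the distance $a-27$. For instance, there is a $[[512,256,\geq114]]_{64}$ code, where the Goppa bound gives $101$.
\end{example}

We now come to the main result for a single function field.

\begin{theorem}\label{t:half}
Let $q\geq227$. Let $\cF/\fq$ be a function field of genus $g\geq1$ with distinct rational places $P,P_1,\dots,P_n$, and put $D=P_1+\dots+P_n$. Let $e$ be the largest integer with
$$e<g\log_q(\sqrt q+1)+\tfrac14 ,$$
and suppose that $n\geq2e$. Then there are a place $Q$ of $\cF'$, an integer $m$ and a vector ${\bf v}\in(\fqs^*)^n$ such that the two-point codes
$${\bf v}\cdot C_\cL(D,(a-m)P+Q),\qquad e\leq a\leq n-e,$$
form a Hermitian self-dual flag of defect at most $e$. In particular, the stabilizer codes \eqref{eq:params} exist.
\end{theorem}
\begin{proof}
Put $r=\sqrt q>15$ and $t=g-1-e$. Since $1/2<\log_q(r+1)<3/4$, we have $0\leq e\leq g-1$, and so $0\leq t\leq g-1$. By the maximality of $e$,
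\begin{equation}\label{eq:t}
t\leq\frac g2-g\log_q\Big(1+\frac1r\Big)-\frac14 .
\end{equation}
By Theorem~\ref{t:flag} and Lemma~\ref{l:admissible}, it suffices to show that the right-hand side of \eqref{eq:count} is less than $1$ for $\rho=1/(3q)$.

Let us bound the first term. If $|w|=r$, then
$$\left|\frac{1-wq^{-1}}{1-wq^{-2}}\right|\leq1+\frac{r(q^{-1}-q^{-2})}{1-rq^{-2}}\leq1+\frac1r .$$
So $L(q^{-1})/L(q^{-2})\leq(1+1/r)^{2g}$. By \eqref{eq:t}, the first term is at most $q^{-1/2}<1/15$.

For the second term, let $|z|=\rho$. Each factor $1-wz$ with $|w|=q$ has absolute value at most $4/3$, and $|L(z)|\geq(1-\frac1{3r})^{2g}$. For $\chi\neq1$, formula \eqref{eq:rational} gives
$$|\Psi_\chi(z)|\leq\Big(\frac43\Big)^{2g-1}\Big(1-\frac1{3r}\Big)^{-2g}.$$
The same bound holds for $\chi=1$, because $|(1-z)(1-q^2z)|\geq(1-\rho)(q/3-1)>16/9$ compensates for the two additional factors of $M_1$. We also have $\rho^{-t}\leq(\sqrt3\,r)^g$ and $h^-\geq(r-1)^{2g}$. So the second term is at most
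$$\frac34\left(\frac{64\sqrt3\,r^3}{(r-1)^2(3r-1)^2}\right)^{g}.$$
The expression in parentheses decreases with $r$ and is less than $0.99$ at $r=15$. The sum of the two terms is therefore less than $\frac1{15}+\frac34<1$.
\end{proof}

\begin{example}
Let $q\geq227$. For $g=1$ the theorem gives $e=0$. An elliptic function field with $N$ rational places thus yields quantum MDS codes $[[n,n-2a,a+1]]_q$ for all $n<N$ and $a\leq n/2$. The elliptic construction in \cite{JX} guarantees the distance $a$. For $g=2$ and $g=3$ the theorem gives $e=1$.
\end{example}

\section{Asymptotic bounds for self-dual flags and quantum codes}

From now on $q$ is fixed. Choose a sequence of function fields $\cF/\fq$ with $g\to\infty$ in which the number of rational places divided by $g$ tends to $A(q)$. For each $m$, the number of places of degree $m$ divided by $g$ is bounded, by the Hasse--Weil bound. After passing to a diagonal subsequence we may assume that it has a limit $\beta_m$ for every $m$. Thus $\beta_1=A(q)$. All limits in this section are taken along this sequence.

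The next lemma replaces the estimates in the proof of Theorem~\ref{t:half} by sharper ones. Its first part is well known \cite{Tsf}.

\begin{lemma}\label{l:limits}
\begin{enumerate}[(1)]
\item For real $u$ with $|u|<q^{-1/2}$,
$$\lim\frac1g\ln L(u)=-\sum_{m\geq1}\beta_m\ln(1-u^m).$$
\item For $q^{-2}<\rho<q^{-1}$,
$$\limsup\frac1g\ln\max_{\chi\in\cX,\ |z|=\rho}|\Psi_\chi(z)|\ \leq\ \sum_{m\geq1}\beta_{2m}\ln\frac{1+\rho^m}{1-\rho^m}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $N_k$ be the number of rational places of $\cF\mathbb F_{q^k}$. Then
$$\ln L(u)=\sum_{k\geq1}(N_k-1-q^k)\frac{u^k}k .$$
We have $|N_k-1-q^k|\leq2gq^{k/2}$ and $N_k/g\to\sum_{m\mid k}m\beta_m$. The claim follows by dominated convergence.

(2) Let $c_k(\chi)$ be the coefficient of $z^k$ in the formal series $\log\Phi_\chi$. By \eqref{eq:euler},
$$c_k(\chi)=\sum_{jm=k,\ j\text{ odd}}\ \frac2j\sum_{\deg\fp=2m}\chi(\fp).$$
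So $|c_k(\chi)|\leq c_k(1)$, and $c_k(1)/g$ tends to $\gamma_k=\sum_{jm=k,\ j\text{ odd}}2\beta_{2m}/j$.

Put $\Phi_1^*=(1-q^2z)\Phi_1$, and $\Phi^*_\chi=\Phi_\chi$ for $\chi\neq1$. The coefficient of $z^k$ in $\log\Phi^*_\chi$ is at most $c_k(1)+q^{2k}$ in absolute value. It is also at most $5gq^k$ in absolute value, since by \eqref{eq:rational} the function $\Phi_\chi^*$ is a product of at most $4g+1$ factors $(1-wz)^{\pm1}$ with $|w|\leq q$. Hence, for $|z|=\rho$,
$$\frac1g\ln|\Phi^*_\chi(z)|\leq\sum_{k\geq1}\min\Big\{\frac{c_k(1)+q^{2k}}g,\ 5q^k\Big\}\rho^k .$$
The right-hand side depends on neither $\chi$ nor $z$. As $q\rho<1$, dominated convergence shows that its limit is at most $\sum_k\gamma_k\rho^k$, which is the series in the statement. Finally, $\Psi_\chi/\Phi_\chi^*$ is bounded on $|z|=\rho$ by a constant that depends only on $q$ and $\rho$.
\end{proof}

Recall the number $\Delta(q)$ defined in \eqref{eq:Delta}.

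\begin{theorem}\label{t:asymptotic}
Suppose that $A(q)>\log_2q$. Then there is a sequence of Hermitian self-dual flags of two-point codes over $\fqs$, of even lengths $n\to\infty$ and defects at most $e=e(n)$, such that
$$\limsup\frac{2e}n\leq\Delta(q).$$
\end{theorem}
\begin{proof}
Since $A(q)\leq\sqrt q-1$, the hypothesis forces $q\geq41$. In each field of the sequence fix a rational place $P$. Let $D$ be the sum of the other rational places, omitting one if necessary to make $n$ even. Then $n/g\to A(q)>2$. Define
$$\theta=1-\frac{A(q)}{\sqrt q-1},\qquad s=A(q)\ln\Big(1+\frac1q\Big)+\frac\theta{2q},\qquad\tau=\frac12-\frac s{2\ln q}.$$
We have $0\leq\theta\leq1$ and $0<s<q^{-1/2}$, so $0.478<\tau<1/2$.

Put $\mu_m=m/(q^{m/2}-1)$. Theorem~\ref{t:DV} says that $\sum_{m\geq2}\beta_m\mu_m\leq\theta$. For $m\geq2$ we have $\ln(1+q^{-m})\leq q^{-m}\leq\mu_m/(2q)$. Therefore
$$\sum_{m\geq1}\beta_m\ln(1+q^{-m})\leq s .$$
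By Lemma~\ref{l:limits}(1) and \eqref{eq:hminus}, it follows that
\begin{equation}\label{eq:lim1}
\lim\frac1g\ln\frac{L(q^{-1})}{L(q^{-2})}\leq s,\qquad \lim\frac1g\ln h^-\geq\ln q-s=2\tau\ln q .
\end{equation}
Take $\rho=1/(2q)$. For $m\geq1$,
$$\ln\frac{1+\rho^m}{1-\rho^m}\leq\frac2{(2q)^m-1}\leq\frac1{q^m-1}\leq\frac{\mu_{2m}}2 .$$
So Lemma~\ref{l:limits}(2) gives
\begin{equation}\label{eq:lim2}
\limsup\frac1g\ln\max_{\chi\in\cX,\ |z|=\rho}|\Psi_\chi(z)|\leq\frac\theta2 .
\end{equation}

Fix $0<\varepsilon<\tau$ and let $t=\lfloor(\tau-\varepsilon)g\rfloor$. Denote the two terms on the right-hand side of \eqref{eq:count} by $X_1$ and $X_2$. From \eqref{eq:lim1} and \eqref{eq:lim2} we get
\begin{align*}
\limsup\tfrac1g\ln X_1&\leq(2\tau-2\varepsilon-1)\ln q+s=-2\varepsilon\ln q,\\
\limsup\tfrac1g\ln X_2&\leq\ln4-2\tau\ln q+\tau\ln(2q)+\tfrac\theta2=\ln4+\tfrac\theta2-\tau\ln\tfrac q2 .
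\end{align*}
We claim that the last quantity is negative. By hypothesis $\theta<1-\log_2q/(\sqrt q-1)$, and this upper bound increases with $q$. Together with $\tau>0.478$, this gives the following estimates, which cover all prime powers $q\geq41$.
$$\begin{array}{c|c|c|c}
q&\theta&\ln4+\theta/2&\tau\ln(q/2)\\\hline
41\leq q\leq49&<0.07&<1.43&>1.44\\
53\leq q\leq107&<0.28&<1.53&>1.56\\
q\geq109&\leq1&<1.89&>1.91
\end{array}$$
So $X_1$ and $X_2$ tend to $0$ exponentially in $g$. For large $g$, Proposition~\ref{p:count} provides a class in $\cB$ of defect at most $e=g-1-t\leq(1-\tau+\varepsilon)g$, and $e\leq n/2$. Theorem~\ref{t:flag} and Lemma~\ref{l:admissible} turn these classes into flags with
$$\limsup\frac{2e}n\leq\frac{2(1-\tau+\varepsilon)}{A(q)}=\frac{1+s/\ln q}{A(q)}+\frac{2\varepsilon}{A(q)}=\Delta(q)+\frac{2\varepsilon}{A(q)} .$$
The theorem follows on letting $\varepsilon$ tend to $0$ slowly along the sequence.
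\end{proof}

We can now prove the bound announced in the introduction.

\begin{theorem}\label{t:quantum}
For every prime power $q$ and every $\delta$ with $0<\delta<(1-\Delta(q))/2$,
$$\alpha_q(\delta)\geq1-2\delta-\Delta(q).$$
In particular, if $q$ is a square, then in this range
$$\alpha_q(\delta)\geq1-2\delta-\frac1{\sqrt q-1}-\log_q\Big(1+\frac1q\Big).$$
\end{theorem}
\begin{proof}
If $A(q)\leq\log_2q$, then $\Delta(q)\geq\log_q2$. In this case the claim follows from \eqref{eq:GV}, since
\begin{equation}\label{eq:GVweak}
R_{GV}(\delta)\geq1-2\delta-\log_q2 .
\end{equation}
If $A(q)>\log_2q$, take the flags of Theorem~\ref{t:asymptotic} and put $a=\lceil\delta n\rceil+e$. For large $n$ we have $a\leq n/2$. The codes \eqref{eq:params} then have minimum distance larger than $\delta n$, and the lower limit of their rates $1-2a/n$ is at least $1-2\delta-\Delta(q)$.
\end{proof}

\begin{corollary}\label{c:GV}
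Let $q\geq49$ be a prime power that is not a prime, with $q\neq125$.
\begin{enumerate}[(1)]
\item There is a nonempty open interval on which $\alpha_q(\delta)>R_{GV}(\delta)>0$.
\item There is a sequence of Hermitian self-dual codes over $\fqs$, of lengths tending to infinity, that lies strictly above the asymptotic $q^2$-ary Gilbert--Varshamov bound.
\end{enumerate}
\end{corollary}
\begin{proof}
Write $\Delta=\Delta(q)$. We first check that
\begin{equation}\label{eq:criterion}
\Delta\ln q+\Delta^2\ln2+q^{-2}<\ln2 .
\end{equation}
If $q$ is a square, then $\Delta\ln q=\ln q/(\sqrt q-1)+\ln(1+1/q)$. So the left-hand side of \eqref{eq:criterion} decreases along the squares. At $q=49$ it is less than $0.690$, while $\ln2>0.693$.

If $q$ is not a square, then $q\in\{128,243,343\}$ or $q\geq512$. In the first three cases \eqref{eq:BBGS} bounds $\ln q/A(q)$ by $0.51$, $0.45$ and $0.55$, respectively. For $q\geq512$ it gives
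$$\frac{\ln q}{A(q)}\leq\frac{\ln q}2\Big(\frac1{q^{1/3}-1}+\frac1{q^{1/2}-1}\Big)<0.6 ,$$
since the middle expression decreases with $q$. In all these cases $\Delta\ln q<0.6+2/q<0.62$ and $\Delta<0.13$. So \eqref{eq:criterion} holds.

Put $\delta_0=(1-\Delta)/2$. The standard inequality $H(\delta)\geq4\delta(1-\delta)\ln2$ gives $H(\delta_0)\geq(1-\Delta^2)\ln2$. Also $-\delta_0\ln(1-q^{-2})\leq q^{-2}$. By \eqref{eq:criterion},
$$R_{GV}(\delta_0)\ln q=\Delta\ln q-\delta_0\ln(1-q^{-2})-H(\delta_0)<0 .$$
The function $R_{GV}$ is strictly decreasing on $[0,1/2]$, so its zero $\delta_{GV}$ satisfies $\delta_{GV}<\delta_0$. At $\delta_{GV}$ the bound of Theorem~\ref{t:quantum} is positive. By continuity, (1) holds for $\delta$ slightly smaller than $\delta_{GV}$.

Inequality \eqref{eq:criterion} also implies $A(q)>\log_2q$. The middle codes $C_{n/2}$ of the flags in Theorem~\ref{t:asymptotic} are Hermitian self-dual, and the lower limit of their relative distances is at least $\delta_0$. The $q^2$-ary Gilbert--Varshamov rate is $(1+R_{GV}(\delta))/2$, which is less than $1/2$ at $\delta_0$. This proves (2).
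\end{proof}

\begin{example}
For $q=64$ we have $\Delta(q)<0.1466$, whereas $2/A(q)>0.2857$. At $\delta=0.35$, the bound \eqref{eq:FLX} gives the rate $0.014$, the Gilbert--Varshamov bound gives $0.144$, and Theorem~\ref{t:quantum} gives $0.153$.

More generally, $2/A(q)\geq2/(\sqrt q-1)>\log_q2$ for all $q\leq289$. By \eqref{eq:GVweak}, the bound \eqref{eq:FLX} is then below the Gilbert--Varshamov bound for every $\delta$, whatever the value of $A(q)$. In this range Corollary~\ref{c:GV} applies to $q=49$, $64$, $81$, $121$, $128$, $169$, $243$, $256$ and $289$.
\end{example}

\begin{remark}
For fixed $\varepsilon$, the proof of Theorem~\ref{t:asymptotic} shows that all but an exponentially small fraction of the classes in $\cB$ have the required defect. It does not exhibit such a class, and it does not provide a decoding algorithm that uses the additional distance.
\end{remark}

\begin{thebibliography}{99}

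\bibitem{AK} A.~Ashikhmin and E.~Knill. Nonbinary quantum stabilizer codes. {\em IEEE Trans. Inform. Theory}, 47:3065--3072, 2001.

\bibitem{ALT} A.~Ashikhmin, S.~Litsyn, and M.~A. Tsfasman. Asymptotically good quantum codes. {\em Phys. Rev. A}, 63:032311, 2001.

\bibitem{BBGS} A.~Bassa, P.~Beelen, A.~Garcia, and H.~Stichtenoth. Towers of function fields over non-prime finite fields. {\em Mosc. Math. J.}, 15:1--29, 2015.

\bibitem{BS} A.~Bassa and H.~Stichtenoth. Self-dual codes better than the Gilbert--Varshamov bound. {\em Des. Codes Cryptogr.}, 87:173--182, 2019.

\bibitem{BCQ} M.~Bras-Amor\'os, A.~S. Castellanos, and L.~Quoos. The isometry-dual property in flags of two-point algebraic geometry codes. {\em IEEE Trans. Inform. Theory}, 68:828--838, 2022.

\bibitem{BDH} M.~Bras-Amor\'os, I.~Duursma, and E.~Hong. Isometry-dual flags of AG codes. {\em Des. Codes Cryptogr.}, 88:1617--1638, 2020.

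\bibitem{CCX} I.~Cascudo, R.~Cramer, and C.~Xing. Torsion limits and Riemann--Roch systems for function fields and applications. {\em IEEE Trans. Inform. Theory}, 60:3871--3888, 2014.

\bibitem{Chen} H.~Chen. Many non-Reed--Solomon type MDS codes from arbitrary genus algebraic curves. arXiv:2208.05732, 2022.

\bibitem{CLX} H.~Chen, S.~Ling, and C.~Xing. Asymptotically good quantum codes exceeding the Ashikhmin--Litsyn--Tsfasman bound. {\em IEEE Trans. Inform. Theory}, 47:2055--2058, 2001.

\bibitem{FLX} K.~Feng, S.~Ling, and C.~Xing. Asymptotic bounds on quantum codes from algebraic geometry codes. {\em IEEE Trans. Inform. Theory}, 52:986--991, 2006.

\bibitem{FM} K.~Feng and Z.~Ma. A finite Gilbert--Varshamov bound for pure stabilizer quantum codes. {\em IEEE Trans. Inform. Theory}, 50:3323--3325, 2004.

\bibitem{GMRT} O.~Geil, C.~Munuera, D.~Ruano, and F.~Torres. On the order bounds for one-point AG codes. {\em Adv. Math. Commun.}, 5:489--504, 2011.

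\bibitem{Ihara} Y.~Ihara. Some remarks on the number of rational points of algebraic curves over finite fields. {\em J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 28:721--724, 1981.

\bibitem{JX} L.~Jin and C.~Xing. Euclidean and Hermitian self-orthogonal algebraic geometry codes and their application to quantum codes. {\em IEEE Trans. Inform. Theory}, 58:5484--5489, 2012.

\bibitem{KKKS} A.~Ketkar, A.~Klappenecker, S.~Kumar, and P.~K. Sarvepalli. Nonbinary stabilizer codes over finite fields. {\em IEEE Trans. Inform. Theory}, 52:4892--4914, 2006.

\bibitem{Lang} S.~Lang. Algebraic groups over finite fields. {\em Amer. J. Math.}, 78:555--563, 1956.

\bibitem{LLX} S.~Ling, J.~Luo, and C.~Xing. Generalization of Steane's enlargement construction of quantum codes and applications. {\em IEEE Trans. Inform. Theory}, 56:4080--4084, 2010.

\bibitem{Mat} R.~Matsumoto. Improvement of Ashikhmin--Litsyn--Tsfasman bound for quantum codes. {\em IEEE Trans. Inform. Theory}, 48:2122--2124, 2002.

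\bibitem{Nagata} M.~Nagata. On self-intersection number of a section on a ruled surface. {\em Nagoya Math. J.}, 37:191--196, 1970.

\bibitem{Rosen} M.~Rosen. {\em Number Theory in Function Fields}. Graduate Texts in Mathematics 210. Springer, 2002.

\bibitem{St06} H.~Stichtenoth. Transitive and self-dual codes attaining the Tsfasman--Vl\u{a}du\c{t}--Zink bound. {\em IEEE Trans. Inform. Theory}, 52:2218--2224, 2006.

\bibitem{Stichtenoth} H.~Stichtenoth. {\em Algebraic Function Fields and Codes}. Graduate Texts in Mathematics 254. Springer, second edition, 2009.

\bibitem{Tsf} M.~A. Tsfasman. Some remarks on the asymptotic number of points. In {\em Coding Theory and Algebraic Geometry}, Lecture Notes in Math. 1518, pages 178--192. Springer, 1992.

\bibitem{TVZ} M.~A. Tsfasman, S.~G. Vl\u{a}du\c{t}, and Th.~Zink. Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound. {\em Math. Nachr.}, 109:21--28, 1982.

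\bibitem{Vl} S.~G. Vl\u{a}du\c{t}. An exhaustion bound for algebraic-geometric ``modular'' codes. {\em Problems Inform. Transmission}, 23:22--34, 1987.

\bibitem{Xing} C.~Xing. Algebraic-geometry codes with asymptotic parameters better than the Gilbert--Varshamov and the Tsfasman--Vl\u{a}du\c{t}--Zink bounds. {\em IEEE Trans. Inform. Theory}, 47:347--352, 2001.

\bibitem{XC} C.~Xing and H.~Chen. Improvements on parameters of one-point AG codes from Hermitian curves. {\em IEEE Trans. Inform. Theory}, 48:535--537, 2002.

\bibitem{YZ} C.~Yuan and R.~Zhu. A $\Theta(n)$-multiplicative improvement of the Gilbert--Varshamov bound for linear and quantum codes. arXiv:2611.16447, 2026.

\end{thebibliography}

\end{document}
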